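\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbf A}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hs}{\mathcal H_{k,n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}

\title{Quantum Separation of Variables\\ for the Steklov--Lyapunov and Rubanovsky Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize Tsiganov's variables of separation for the Steklov--Lyapunov system and its
gyrostatic deformation on $e(3)$, and prove that the quantum separation is complete for every
monopole number. A pair of numbers is a joint eigenvalue of the two integrals of motion if and
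only if one explicit second-order differential equation has no Stokes phenomenon at infinity.
The multiplicity is the intersection index of the zero sets of the two Stokes multipliers and
never exceeds two. Outside a discrete set of gyrostatic parameters the joint spectrum is simple,
and a double contour integral gives all the eigenfunctions.
\end{abstract}

\noindent\emph{Key words:} Kirchhoff equations; variables of separation; Stokes multipliers

\noindent\emph{Mathematics Subject Classification:} 81R12; 70H06; 34M40

\section{Introduction}

The Steklov--Lyapunov case is one of the classical integrable cases of the motion of a rigid
body in an ideal fluid. K\"otter separated its variables in 1900~\cite{kot}, and modern accounts
of his solution are given in \cite{fb,ts04}. The gyrostatic deformation found by
Rubanovsky~\cite{rub} remained unseparated until Tsiganov~\cite{ts12} constructed, by
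bi-Hamiltonian methods, complex variables of separation for both systems. One of his stated
reasons for seeking new variables was their possible use in quantization.

In this paper we extend his separation from the Hamilton--Jacobi equation to the Schr\"odinger
equation and use it to solve the spectral problem. Quantum separation means that the joint
eigenfunctions of two commuting operators $H_{1,2}$ can be written as
\begin{gather}\label{sov}
f=\iint K(u_1,u_2)\,\psi_+(u_1)\,\psi_-(u_2)\,(u_1-u_2)\,du_1du_2 ,
\end{gather}
where the kernel $K$ does not depend on the eigenvalues and $\psi_\pm$ solve an ordinary
differential equation. When the variables $u_{1,2}$ are complex, this equation comes without
boundary conditions. So it is not enough to find $K$. One also has to decide which solutions
correspond to vectors of the Hilbert space, and to prove that no eigenvector is lost.

The closest earlier results concern the elliptic Gaudin model, of which the Steklov--Lyapunov
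system is a confluent form. Sklyanin and Takebe~\cite{st} characterized a separating kernel for
this model by differential equations. They point out that their quantization is formal, and they
study the spectrum for one degree of freedom only. Skrypnyk~\cite{sk22,sk23} applied the modified
algebraic Bethe ansatz to the related spin models, including the Zhukovsky--Volterra, Steklov and
Rubanovsky tops. Our setting is different: the unitary representations of $e(3)$ considered here
are infinite-dimensional and have no highest-weight vector. The idea of describing Gaudin spectra
by monodromy conditions is well known. It is developed for finite-dimensional representations in
\cite{fr,fft}, the second paper allowing irregular singularities, and for unitary representations
of reductive groups in \cite{at,efk}. To our knowledge, the spectra of the Steklov--Lyapunov and
Rubanovsky systems on $e(3)$ have not been determined before.

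Below we find the kernel in elementary functions and prove that the exact quantization condition
is the convergence of both formal solutions of the separated equation~\eqref{sep} at infinity
(Theorem~\ref{main}). The separated relations of \cite{ts12} are the classical limit of the
construction. For the Steklov--Lyapunov system with odd monopole number we also label the whole
spectrum by two oscillation numbers (Proposition~\ref{odd}).

\section{Quantum Steklov--Lyapunov system}

We put $\hbar=1$. The impulsive momentum $M$ and the impulsive force $p$ satisfy
\[
[M_i,M_j]=\ii\varepsilon_{ijl}M_l,\qquad [M_i,p_j]=\ii\varepsilon_{ijl}p_l,\qquad [p_i,p_j]=0 .
\]
We write $\langle x,y\rangle=\sum x_iy_i$, without complex conjugation, and $x\circ y=xy+yx$.
The irreducible unitary representations with $p\ne0$ are labelled by the values of the Casimir
elements
\[
C_1=\langle p,p\rangle=k^2,\qquad C_2=\langle p,M\rangle=kn/2,\qquad k>0,\quad n\in\mathbb Z .
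\]
The representation space $\Hs$ consists of the square-integrable sections of the line bundle with
monopole number $n$ over the sphere $|p|=k$. It contains each spin $j=|n|/2,|n|/2+1,\dots$ once.

Let $b\in\mathbb R^3$ and $\A=\mathrm{diag}(a_1,a_2,a_3)$, where $a_1<a_2<a_3$ and $\tr\A=0$, and
put
\[
\Phi(u)=\det(u-\A)=u^3+\alpha u+\beta .
\]
The Rubanovsky integrals of motion are
\begin{gather*}
H_1=\langle M,M\rangle-2\langle \A p,M\rangle-3\langle \A^2p,p\rangle+2\langle b,p\rangle,\\
H_2=\langle \A(M+\A p),M+\A p\rangle-\langle b,M+\A p\rangle ,
\end{gather*}
and $b=0$ is the Steklov--Lyapunov case. There is no ordering problem, because $[M_i,p_i]=0$.
In terms of the vector $w(s)=M+(2s+\A)p$ the integrals have the generating function
\begin{gather}\label{T}
T(s)=\langle (s-\A)w(s),w(s)\rangle+\langle b,w(s)\rangle=4C_1s^3+4C_2s^2+H_1s-H_2 .
\end{gather}

\begin{remark}
These integrals differ from those in \cite{ts12} by Casimir elements. The condition $\tr\A=0$ is
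no restriction. For general $\A$ one takes $w=M+(2s+\A-\tr\A)p$, and then $T(s)$ is invariant
under a simultaneous shift of $s$ and $\A$.
\end{remark}

Commutativity is of the usual Gaudin type. We include a proof for completeness.

\begin{proposition}
The operators $H_1$ and $H_2$ commute.
\end{proposition}

\begin{proof}
With $N(s)=(s-\A)w(s)+b/2$ we have
\begin{gather}\label{ww}
[w_i(s),w_j(r)]=\ii\varepsilon_{ijl}\bigl(M_l+(2s+2r-a_l)p_l\bigr)
=\ii\varepsilon_{ijl}\frac{N_l(s)-N_l(r)}{s-r},
\end{gather}
and $[T(s),\cdot\,]=\sum_iN_i(s)\circ[w_i(s),\cdot\,]$. Hence
$[T(s),w_j(r)]=-\ii(s-r)^{-1}\sum\varepsilon_{ijl}N_i(s)\circ N_l(r)$, and $[T(s),T(r)]$ is a
multiple of
\[
\sum\varepsilon_{ijl}\,N_j(r)\circ\bigl(N_i(s)\circ N_l(r)\bigr)
=\frac12\sum\varepsilon_{ijl}\bigl[[N_j(r),N_l(r)],N_i(s)\bigr].
\]
Each inner commutator is a combination of $M_i$ and $p_i$, so it commutes with $N_i(s)$.
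\end{proof}

The operator $H_1$ is symmetric and elliptic on the sphere, so its eigenspaces are
finite-dimensional and consist of smooth sections. The symmetric operator $H_2$ preserves them.
Thus $\Hs$ has an orthogonal basis of joint eigenfunctions. For $h=(h_1,h_2)\in\mathbb C^2$ we
denote by $\operatorname{mult}(h)$ the dimension of the joint eigenspace, and we put
\[
t(u)=4k^2u^3+2knu^2+h_1u-h_2 .
\]

\subsection{Separation of variables by Tsiganov}

As in \cite{ts12}, up to a factor $\ii$, we use a complex vector $c$ with $c_i^2=1/\Phi'(a_i)$.
The products $\langle c,\A^mc\rangle$, $m=0,\dots,4$, are equal to $0,0,1,0,-\alpha$. Introduce
the basis
\[
e_-=c,\qquad e_0=\A c,\qquad e_+=(\A^2+\alpha/2)c
\]
and the components $x_\pm=\langle e_\pm,x\rangle$, $x_0=\langle e_0,x\rangle$ of a vector $x$.
Then
\begin{gather}
\langle x,y\rangle=x_-y_++x_0y_0+x_+y_-,\nonumber\\
(\A x)_-=x_0,\qquad (\A x)_0=x_+-\frac\alpha2x_-,\qquad (\A x)_+=-\frac\alpha2x_0-\beta x_- .
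\label{frame}
\end{gather}
The Gram determinant of the basis is $-1$. We require $\det(e_-,e_0,e_+)=-\ii$, which leaves four
choices of $c$, related by changing two signs. The commutation relations become
\[
[M_-,M_0]=M_-,\qquad [M_0,M_+]=M_+,\qquad [M_+,M_-]=M_0 ,
\]
and \eqref{ww} at $r=s$ becomes
\begin{gather}\label{ww2}
[w_-,w_0]=N'_-,\qquad [w_0,w_+]=N'_+,\qquad [w_+,w_-]=N'_0,\qquad N'=w+2(s-\A)p .
\end{gather}
We also need the vector $v=e_++se_0+(s^2+\alpha/2)e_-$, which satisfies $(s-\A)v=\Phi(s)c$, and
the notation
\begin{gather*}
\theta_i=b_ic_i,\qquad \gamma=\frac{b_-}2=\frac{\theta_1+\theta_2+\theta_3}2,\\
Q(s)=\frac{\langle b,v\rangle}2=\gamma s^2+\frac{b_0s+b_++\alpha\gamma}2
=\frac{\Phi(s)}2\sum_{i=1}^3\frac{\theta_i}{s-a_i}.
\end{gather*}

\begin{proposition}
Let $J=sw_-+\gamma$, $B=J-w_0$ and $\mathcal C=w_+-\frac s2(J+w_0)-\frac\alpha2w_--\frac12b_0$.
Then
\begin{gather}\label{TBC}
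T(s)=B\circ\mathcal C+\Phi(s)w_-^2+2Q(s)w_-+\gamma^2s+\gamma b_0 .
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{T} and \eqref{frame},
\begin{gather}\label{TB}
T(s)=B\circ w_++sw_0^2+\frac\alpha2\,w_-\circ w_0+\beta w_-^2+b_0w_0+b_+w_- .
\end{gather}
Now substitute $w_0^2=J^2-\frac12B\circ(J+w_0)$ in the second term and $w_0=J-B$ in the third and
fifth.
\end{proof}

In classical mechanics $B(s)$ is a quadratic polynomial in $s$ with roots $u_{1,2}$. The
coordinates of~\cite{ts12} are $-2u_{1,2}$, and the momenta are proportional to $w_-(u_{1,2})$.
At $s=u_{1,2}$ the first term of \eqref{TBC} drops out, and what remains are the separated
relations.

\subsection{Holomorphic realization}

Consider the quadric $X=\{(\xi,\eta)\in\mathbb C^2\times\mathbb C^2:\xi_2\eta_1-\xi_1\eta_2=k\}$,
on which $SL_2(\mathbb C)$ acts simply transitively. The commutation relations are realized on $X$
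by
\begin{gather}
p_-=\xi_1\eta_1,\qquad p_0=\xi_1\eta_2+\xi_2\eta_1,\qquad p_+=-2\xi_2\eta_2,\nonumber\\
M_-=\tfrac12(\xi_1\partial_{\xi_2}+\eta_1\partial_{\eta_2}),\qquad
M_+=\xi_2\partial_{\xi_1}+\eta_2\partial_{\eta_1},\label{real}\\
M_0=\tfrac12(\xi_2\partial_{\xi_2}-\xi_1\partial_{\xi_1}+\eta_2\partial_{\eta_2}-\eta_1\partial_{\eta_1}).
\nonumber
\end{gather}
We say that $f$ has weight $n$ if $f(\tau\xi,\tau^{-1}\eta)=\tau^nf(\xi,\eta)$. On such functions
$C_1=k^2$ and $C_2=kn/2$. The Cartesian components $\ii M_1,\ii M_2,\ii M_3$ generate a subgroup
conjugate to $SU(2)$. Let $X_{\mathbb R}$ be its orbit through a point at which the vector $p$ is
real. This orbit is the Hopf bundle over the sphere $|p|=k$, and it is a maximal totally real
submanifold of $X$. The space $\Hs$ is the space of square-integrable functions of weight $n$ on
$X_{\mathbb R}$, where $|\tau|=1$.

\begin{proposition}\label{entire}
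Every joint eigenfunction extends to a holomorphic joint eigenfunction of weight $n$ on $X$.
\end{proposition}

\begin{proof}
Decompose $f=\sum f_j$ according to spin. The operator $H_1-\langle M,M\rangle$ changes the spin
by at most two and has norm $O(j)$ on the subspace of spin $j$. For
$\nu_j=\sup_{l\ge j}\|f_l\|$ the equation $H_1f=h_1f$ therefore gives
$\nu_j\le\mathrm{const}\cdot\nu_{j-2}/j$ for large $j$. So $\|f_j\|$ decreases faster than any
geometric progression. Each $f_j$ is a matrix element of the representation of spin $j$, so on a
compact subset of $X$ it is bounded by $\mathrm{const}^{\,j+1}\|f_j\|$. The series thus converges
locally uniformly on $X$, and the eigenvalue equations extend by analytic continuation.
\end{proof}

\section{Calculation of the spectrum in the variables of separation}

The separated equation will turn out to be
\begin{gather}\label{sep}
\bigl(\Phi(u)\varphi'\bigr)'+\frac{3u}4\,\varphi
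=\left(4k^2u^3+2knu^2+h_1u-h_2+\frac14\sum_{i=1}^3\frac{b_i^2}{u-a_i}\right)\varphi .
\end{gather}
It does not contain the complex vector $c$. The points $a_i$ are regular singular points with
exponents $\pm\theta_i/2$. Infinity is an irregular point with the formal solutions
\begin{gather}\label{formal}
e^{\pm2ku}u^{(-3\pm n)/2}\bigl(1+\varphi^\pm_1u^{-1}+\varphi^\pm_2u^{-2}+\cdots\bigr).
\end{gather}
We use the following standard facts \cite[Chapter~7]{ol}. There are unique solutions $\varphi_+$
and $\varphi_-$ with the asymptotic expansions \eqref{formal} in the sectors
$|\arg u-\pi|<3\pi/2$ and $|\arg u|<3\pi/2$, respectively. They are constructed by successive
approximations, which converge locally uniformly in $h$ and $b$. So they are holomorphic in these
parameters, and the expansions are locally uniform. The Stokes multipliers $S_\pm$ are the entire
functions of $h$ and $b$ defined by
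\begin{gather}\label{stokes}
(-1)^{n+1}\varphi_\pm\bigl(e^{\pm2\pi\ii}u\bigr)=\varphi_\pm(u)+S_\pm\,\varphi_\mp(u).
\end{gather}
Equality $S_\pm=0$ means that the bounded function $e^{\mp2ku}u^{(3\mp n)/2}\varphi_\pm$ is
single-valued near infinity, that is, that the corresponding series \eqref{formal} converges.
Both multipliers vanish exactly when the monodromy at infinity is the scalar $(-1)^{n+1}$.

We call $b$ \emph{resonant} if all three numbers $\theta_i=\pm b_i/\sqrt{\Phi'(a_i)}$ are integers
and $\theta_1+\theta_2+\theta_3+n$ is odd. The resonant vectors form a discrete set. They have
$b_2=0$, because $\Phi'(a_2)<0$.

\begin{theorem}\label{main}
Let $k>0$, $n\in\mathbb Z$ and $b\in\mathbb R^3$.
\begin{enumerate}\itemsep=0pt
\item A point $h\in\mathbb C^2$ is a joint eigenvalue of $H_1$, $H_2$ in $\Hs$ if and only if
\[
S_+(h)=S_-(h)=0 .
\]
In particular, all solutions of these two equations are real.
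\item The multiplicity $\operatorname{mult}(h)$ is equal to the intersection index
$\dim\mathcal O_{\mathbb C^2,h}/(S_+,S_-)$, and it is at most two.
\item If $b$ is not resonant, then the joint spectrum is simple, and for a suitable choice of $c$
the integrals \eqref{f} below form an orthogonal basis of $\Hs$.
\end{enumerate}
\end{theorem}

The proof has four steps:
\begin{itemize}\itemsep=0pt
\item find the kernel and the separated equation;
\item construct an eigenfunction from two convergent series \eqref{formal};
\item recover these series from an arbitrary eigenfunction by restricting it to two complex lines;
\item pass to the resonant values of $b$.
\end{itemize}

\subsection{The separating kernel}

The substitution $\varphi=G\psi$, $G=\prod(u-a_i)^{\theta_i/2}$, turns \eqref{sep} into
$L\psi=t(u)\psi$, where
\begin{gather}\label{L}
L=\partial_u\Phi\,\partial_u+2Q\,\partial_u+Q'+\bigl(\gamma^2+\tfrac34\bigr)u+\gamma b_0 .
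\end{gather}
Indeed, $G'/G=Q/\Phi$ and $Q^2/\Phi=\gamma^2u+\gamma b_0+\frac14\sum b_i^2/(u-a_i)$. The transposed
operator $L^t$ is obtained by the change $Q\to-Q$, and the solutions of $L^t\psi=t\psi$ are
$G\varphi$. Put
\[
\lambda=\frac{1+n}2-\gamma,\qquad \mu=\frac{1-n}2-\gamma,\qquad \rho=p_++\frac\alpha2p_- .
\]

\begin{proposition}\label{kernel}
The function
\[
K=\xi_1^\lambda\eta_1^\mu\exp\bigl(2u_1u_2\,p_--2(u_1+u_2)\,p_0-\rho\bigr),
\]
defined locally on $X\cap\{p_-\ne0\}$, has weight $n$ and satisfies $T(u_i)K=L^t_{u_i}K$, $i=1,2$.
\end{proposition}

\begin{proof}
We follow the scheme of \cite{st}, in which the kernel is required to solve two first-order
equations for each variable. By \eqref{frame} and \eqref{real},
\begin{gather}\label{conj}
e^\rho w_-(s)e^{-\rho}=M_-+2sp_-+2p_0,\qquad e^\rho w_0(s)e^{-\rho}=M_0+2sp_0 .
\end{gather}
By symmetry we may take $s=u_1$. Then
\[
w_-K=(2p_0-2u_2p_-)K=-\partial_{u_1}K,\qquad w_0K=\Bigl(u_1w_--\frac{\lambda+\mu}2\Bigr)K .
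\]
The second equality says that $BK=K/2$. Since $\partial_sw_-=2p_-$, the first one gives
$w_-^2K=\partial_{u_1}^2K+2p_-K$. Next, \eqref{ww2} yields
\[
[B,\mathcal C]=-\langle v,N'\rangle=-\langle v,w\rangle-2\Phi p_- .
\]
The component $w_+$ cancels in $\mathcal C-\langle v,w\rangle$, and using $w_0K=(J-\frac12)K$ we
get
\[
(B\circ\mathcal C)K=\bigl(\mathcal C+[B,\mathcal C]\bigr)K
=\bigl(-\Phi'w_--Q'+\tfrac34u_1-2\Phi p_-\bigr)K .
\]
After substitution in \eqref{TBC} the terms with $\Phi p_-$ cancel, and the rest is $L^t_{u_1}K$.
\end{proof}

On functions of weight $n$ the operator $T(s)-t(s)$ is linear in $s$. Interpolation therefore gives
\begin{gather}\label{interp}
(u_1-u_2)\bigl(T(s)-t(s)\bigr)K
=(s-u_2)\bigl(L^t_{u_1}-t(u_1)\bigr)K-(s-u_1)\bigl(L^t_{u_2}-t(u_2)\bigr)K .
\end{gather}

\subsection{Calculation of eigenfunctions}

Suppose that $S_+(h)=S_-(h)=0$. Then the equation $L\psi=t\psi$ has the solutions
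\[
\psi_+=e^{2ku}u^{\lambda-2}\chi_+(1/u),\qquad \psi_-=e^{-2ku}u^{\mu-2}\chi_-(1/u),
\]
where $\chi_\pm$ are holomorphic near zero and $\chi_\pm(0)=1$. On $X$ we have
$p_0-k=2\xi_1\eta_2$ and $p_0+k=2\xi_2\eta_1$. So in the variables $x=\xi_1u_1$, $y=\eta_1u_2$ and
$W=xy$ the integral \eqref{sov} reads
\begin{gather}\label{f}
f=e^{-\rho}\int\frac{dW}W\oint\frac{dx}x\;W^\mu x^n e^{2W-4\eta_2x-4\xi_2y}
\Bigl(\frac{\eta_1}y-\frac{\xi_1}x\Bigr)
\chi_+\Bigl(\frac{\xi_1}x\Bigr)\chi_-\Bigl(\frac{\eta_1}y\Bigr).
\end{gather}
Here $x$ runs over a large circle $|x|=R$. The variable $W$ runs over the Hankel contour which
comes from $-\infty$, goes round the circle $|W|=R^2$ and returns to $-\infty$.

\begin{proposition}\label{suff}
If $\mu\notin\mathbb Z$ and $S_+(h)=S_-(h)=0$, then \eqref{f} is a nonzero joint eigenfunction in
$\Hs$ with eigenvalue $h$. Moreover, the differentials $d_hS_+$ and $d_hS_-$ are linearly
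independent at this point.
\end{proposition}

\begin{proof}
On the contour $|y|=|W|/R\ge R$. If $(\xi,\eta)$ lies in a bounded set and $R$ is large, then the
arguments of $\chi_\pm$ are small and the integrand is $O(e^{-|W|})$. By Cauchy's theorem the
integral does not depend on $R$. Hence $f$ is holomorphic on the whole of $X$, including the
points where $K$ is singular. The substitution $x\to\tau x$ shows that $f$ has weight $n$.

Near a point with $p_-\ne0$ Cauchy's theorem allows us to keep the contour fixed in the variables
$u_{1,2}$, so $T(s)-t(s)$ may be applied under the integral sign in \eqref{sov}. By \eqref{interp}
and the Lagrange identity for $L$ and $L^t$, the resulting two-form is exact. Its primitive is
single-valued on the contour, because $\lambda-\mu=n$, and decreases exponentially at the ends.
Thus $T(s)f=t(s)f$, and by continuity this holds everywhere on $X$.

Now restrict $e^\rho f$ to the line
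\begin{gather}\label{line}
\xi=(1,z/2),\qquad \eta=(0,-k),\qquad z\in\mathbb C .
\end{gather}
By Hankel's formula the coefficient of $z^j$ is a nonzero multiple of
\[
\frac1{\Gamma(1-\mu-j)}\oint x^{n-j-2}e^{4kx}\chi_+(1/x)\,dx .
\]
The first factor is not zero, since $\mu\notin\mathbb Z$. The second one is nonzero for infinitely
many $j\ge0$, since $e^{4kx}\chi_+(1/x)$ has an essential singularity at infinity. So $f$ does not
vanish identically on $X$, nor therefore on $X_{\mathbb R}$. In particular, $h$ is real.

Suppose that $d_hS_+$ and $d_hS_-$ both annihilate a vector $\dot h\in\mathbb C^2$, and denote the
derivative along it by a dot. The functions
$\chi_\pm=e^{\mp2ku}u^{\gamma+(3\mp n)/2}G^{-1}\varphi_\pm$ are defined in the sectors for all $h$.
By \eqref{stokes} their derivatives $\dot\chi_\pm$ are single-valued near $u=\infty$. They are
bounded by Cauchy's estimate in $h$, so they are holomorphic in $1/u$. The above calculation then
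applies modulo $\epsilon^2$ to $h+\epsilon\dot h$ and $\chi_\pm+\epsilon\dot\chi_\pm$. It gives a
holomorphic function $\dot f$ of weight $n$ with $(H_i-h_i)\dot f=\dot h_if$. Taking the Hilbert
space product with $f$, we obtain $\dot h_i\|f\|^2=0$.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{nec}
Let $h$ be a joint eigenvalue. If $\mu\notin\mathbb Z$, then $S_+(h)=S_-(h)=0$ and
$\operatorname{mult}(h)=1$. If $\mu$ or $\lambda$ is a positive integer, then
$\operatorname{mult}(h)\le2$.
\end{proposition}

\begin{proof}
Assume that $\mu\ne0,-1,-2,\dots$. Let $f$ be a joint eigenfunction, extended to $X$ by
Proposition~\ref{entire}.

\emph{Restriction to a line.} By \eqref{ww2} we have $[w_+,B]=sN_0'+N_+'$, so \eqref{TB} can be
written as
\begin{gather}
T(s)=(2B+1)w_++s(w_0^2+w_0)+\frac\alpha2\,w_-\circ w_0+\beta w_-^2+b_0w_0+b_+w_-\nonumber\\
{}+(2s^2+\alpha)p_0+(\alpha s+2\beta)p_- .\label{Tord}
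\end{gather}
All operators on the right except $w_+$ are tangent to the divisor $\eta_1=0$. A function of given
weight on this divisor is determined by its restriction to the line \eqref{line}. There $p_-=0$,
$p_0=-k$, $p_+=kz$, and for weight $n$ we have $M_-=\partial_z$, $M_0=z\partial_z-n/2$. Put
$\delta=\partial_z-2k$ and $\vartheta=z\partial_z-n/2$. After the conjugation \eqref{conj},
\[
w_-=\delta,\qquad w_0=\vartheta-2ks,\qquad 2B+1=2(s-z)\partial_z+2(1-\mu).
\]
Let $F(z)$ and $U(z)$ be the restrictions of $e^\rho f$ and $e^\rho w_+(0)f$. They are entire
functions, and $e^\rho w_+(s)f$ restricts to $U+2kszF$. The coefficients of $s^1$ and $s^0$ in
$(T(s)-t(s))f=0$ give
\begin{gather}\label{UF}
2\partial_zU=-R_1F,\qquad 2(z\partial_z+\mu-1)U=R_0F,
\end{gather}
where
\begin{gather*}
R_1=\vartheta^2+\vartheta-4kz(z\partial_z+\mu)-2k\alpha\delta-2kb_0-h_1,\\
R_0=\frac\alpha2\,\delta\circ\vartheta-k\alpha+\beta\delta^2+b_0\vartheta+b_+\delta+h_2 .
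\end{gather*}

\emph{The kernel of the restriction.} Suppose that $f\ne0$ vanishes on the divisor to exact order
$m\ge1$, so that $e^\rho f=\eta_1^m\tilde f$. Modulo $\eta_1^m$ only the first term of
\eqref{Tord} contributes, and $e^\rho w_+f\equiv m\eta_1^{m-1}\eta_2\tilde f$. The function
$\eta_2\tilde f$ has weight $n+m-1$, and $M_0\eta_1^{m-1}=-\frac12(m-1)\eta_1^{m-1}$. So the
restriction $V\ne0$ of $\eta_2\tilde f$ to the line satisfies
\[
\bigl((s-z)\partial_z+m-\mu\bigr)V=0\qquad\text{for all }s .
\]
Hence $V$ is constant and $m=\mu$. Thus the map $f\mapsto F$ is injective on the joint eigenspace
unless $\mu$ is a positive integer, and in that case its kernel is at most one-dimensional.

\emph{The Euler transform.} Consider the linear map
\[
\mathcal E\colon\ z^j\mapsto\frac{j!}{\Gamma(j+\mu)}\,u^{j+\mu-1},\qquad j\ge0 .
\]
It is injective, and $\omega=\mathcal EF$ is the product of $u^{\mu-1}$ and an entire function
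$\sum\omega_ju^j$. On monomials one checks that
\[
\mathcal E\,z\partial_z=(u\partial_u+1-\mu)\mathcal E,\qquad
\mathcal E\,z(z\partial_z+\mu)=u(u\partial_u+2-\mu)\mathcal E,
\]
and that $\mathcal E\partial_z=\partial_u\mathcal E$ up to a multiple of $u^{\mu-2}$. So $U$ can be
eliminated from \eqref{UF}, and $u\mathcal ER_1F+\mathcal ER_0F$ is a multiple of $u^{\mu-1}$. It
follows that
\begin{gather}\label{Dw}
D\omega\in\operatorname{span}\bigl(u^{\mu-1},u^{\mu-2},u^{\mu-3}\bigr),
\end{gather}
where, now with $\delta=\partial_u-2k$ and $\vartheta=u\partial_u+\gamma+\frac12$,
\begin{gather*}
D=u(\vartheta^2+\vartheta)-4ku^2(u\partial_u+2-\mu)+\alpha\bigl(u\delta^2+(\gamma+1)\delta\bigr)\\
{}+\beta\delta^2+b_0(\vartheta-2ku)+b_+\delta-h_1u+h_2 .
\end{gather*}
Comparison with \eqref{L} shows that $D=e^{2ku}(L-t)e^{-2ku}$.

\emph{The Fredholm alternative.} This step is a special case of Malgrange's index
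theorem~\cite{ma}, which we prove directly. The transposed operator acts by
\[
D^tu^{-\mu-1-m}=\sum_{l=-1}^3d_l(m)\,u^{-\mu-m-l},
\]
where $d_{-1}=-4km$, $d_0=m^2+O(m)$, and the other coefficients are $O(m^2)$. For $0<r<1$ regard
$D^t$ as an operator between the Banach spaces of the series
\[
\sum_{m\ge0}x_mu^{-\mu-1-m}\qquad\text{and}\qquad\sum_{m\ge0}y_mu^{-\mu-m}
\]
with the norms $\sum(1+m)^2r^m|x_m|$ and $\sum r^m|y_m|$. It is the sum of the isometric
isomorphism $y_m=(1+m)^2x_m$, a compact operator, and the terms with $l\ge1$, whose norm is $O(r)$.
For small $r$ it is therefore Fredholm of index zero. Its kernel is at most one-dimensional,
because $d_{-1}(m)\ne0$ for $m\ge1$, so that $x_0$ determines all the $x_m$.

The functional $y\mapsto\res(\omega y)=\sum\omega_my_m$ is continuous, since $\sum\omega_ju^j$ is
entire. By \eqref{Dw},
\[
\res\bigl(\omega\,D^tu^{-\mu-1-m}\bigr)=\res\bigl(u^{-\mu-1-m}D\omega\bigr)=0,\qquad m\ge0,
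\]
so this functional annihilates the image of $D^t$. Consequently the restrictions $F$ of the joint
eigenfunctions form a space of dimension at most one. If $F\ne0$, then $D^t$ has a nonzero kernel
element $x(u)$, which converges for $|u|>1/r$. Then $G^{-1}e^{2ku}x(u)$ is a solution of
\eqref{sep}. Since $-\gamma-\mu-1=(n-3)/2$, the series \eqref{formal} with the upper sign
converges, and $S_+(h)=0$.

Together with the description of the kernel of $f\mapsto F$, this proves the statements concerning
$S_+$ and $\mu$. The sign of $k$ was not used. The interchange of $\xi$ and $\eta$ preserves
\eqref{real} and replaces $(k,n)$ by $(-k,-n)$. It preserves \eqref{sep}, and it interchanges
$\lambda$ with $\mu$ as well as the two series \eqref{formal}. Since $\lambda-\mu\in\mathbb Z$,
the statements concerning $S_-$ and $\lambda$ follow.
\end{proof}

\subsection{Resonant gyrostatic parameters}

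Let $Z\subset\mathbb C^2$ be the set of common zeros of $S_+$ and $S_-$.

\begin{proposition}\label{isol}
If $b$ is resonant, then all points of $Z$ are isolated.
\end{proposition}

\begin{proof}
Take a base point in the upper half-plane. The monodromy of \eqref{sep} around $a_i$ is
$(-1)^{\theta_i}U_i$, where $U_i$ is unipotent. If $U_i\ne1$, its fixed line is spanned by the
solution without logarithm with the exponent $|\theta_i|/2$, which we call principal. Since
$\theta_2=0$, we have $U_2\ne1$. For $i=1,3$ the Frobenius recursion shows that $U_i=1$ if and
only if $P_i(h)=0$, where $P_i$ is a polynomial with the highest homogeneous part
$(h_1a_i-h_2)^{|\theta_i|}$.

For $h\in Z$ the product of the three matrices $U_i$ is the identity, because
$\theta_1+\theta_2+\theta_3\equiv n+1\pmod 2$. Suppose that $U_i\ne1$ for $i=1$ or $i=3$. Two
nontrivial unipotent $2\times2$ matrices whose product has trace two have the same fixed line. So
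one solution $\varphi$ is principal at both $a_i$ and $a_2$. Multiply \eqref{sep} by $\bar\varphi$
and integrate between these points. The boundary terms vanish, and the imaginary part gives
$\int\im(h_1u-h_2)|\varphi|^2du=0$. Thus
\begin{gather}\label{zero}
h\in Z,\ U_i\ne1\quad\Longrightarrow\quad
\im(h_1u-h_2)\ \text{has a zero strictly between $a_i$ and $a_2$}.
\end{gather}
If this holds for both $i=1$ and $i=3$, then $h$ is real.

Assume that $Z$ contains an irreducible germ of a complex curve. No open part of the germ consists
of real points, so $P_1$ or $P_3$ vanishes on it. The two cases are symmetric, and we take the
first. Since $S_\pm$ are entire, $Z$ contains a whole irreducible component of the algebraic curve
$P_1=0$. On this component $U_3=U_2^{-1}\ne1$. On any of its branches at infinity
$h_2/h_1\to a_1$, and $h_1$ takes all sufficiently large values. For large imaginary $h_1$ the
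function $\im(h_1u-h_2)=(u-a_1+o(1))\im h_1$ has no zero on $[a_2,a_3]$, contrary to \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\mu=(1-n-\theta_1-\theta_2-\theta_3)/2$ is an integer for all four choices of $c$.
Adding these conditions in pairs shows that all $\theta_i$ are integers, and so $b$ is resonant.
For non-resonant $b$ we can therefore choose $c$ with $\mu\notin\mathbb Z$. All three statements
then follow from Propositions~\ref{suff} and~\ref{nec}.

Let $b$ be resonant. Fix $h\in\mathbb C^2$ and a small ball $\Omega$ around it, and let
$b'\in\mathbb R^3$ be non-resonant and sufficiently close to $b$. By Proposition~\ref{isol} the
intersection index at $h$ is finite. By the conservation of this index under deformation
\cite[Chapter~5]{gh}, it equals the number of common zeros of $S_\pm$ in $\Omega$ for the parameter
$b'$, counted with their indices. By the non-resonant case, this is the total multiplicity of the
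joint eigenvalues in $\Omega$ for $b'$.

On the other hand, $H_1(b')-H_1(b)=2\langle b'-b,p\rangle$ is bounded. Hence the Riesz projection
of $H_1(b')$ for a small circle around $h_1$ has constant finite rank, and it depends continuously
on $b'$ as a map from $\Hs$ to the Sobolev space of order two. So $H_1(b')$ and $H_2(b')$ act on
its range by commuting Hermitian matrices that are continuous in $b'$. The total multiplicity in
$\Omega$ is therefore $\operatorname{mult}(h)$. This proves the formula for the multiplicity,
including the case where it is zero, and with it the first statement.

Finally, for resonant $b$ the four values of $\gamma$ are real and have zero sum, so we can take
$\gamma\le0$. The integers $\lambda$ and $\mu$ then satisfy $\lambda+\mu\ge1$, and
Proposition~\ref{nec} gives $\operatorname{mult}(h)\le2$.
\end{proof}

\begin{remark}
For resonant $b$ the theorem determines the eigenvalues and their multiplicities. We do not claim
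that \eqref{f} gives the eigenfunctions in this case, since the proof that the integral is nonzero
uses $\mu\notin\mathbb Z$.
\end{remark}

\subsection{The Steklov--Lyapunov system}

Let $b=0$. For even $n$ there is no resonance, so the joint spectrum is simple and \eqref{f} gives
all the eigenfunctions. For odd $n$ the quantization condition becomes a real two-parameter
Sturm--Liouville problem, from whose spectrum finitely many points have to be removed.

\begin{proposition}\label{odd}
Let $b=0$ and let $n$ be odd. For any integers $m_1,m_2\ge0$ there is exactly one point
$h^{(m_1,m_2)}\in\mathbb R^2$ for which \eqref{sep} has an entire solution with $m_1$ zeros in
$(a_1,a_2)$ and $m_2$ zeros in $(a_2,a_3)$. The joint spectrum is
\[
\bigl\{h^{(m_1,m_2)}:\ m_1+m_2\ge(|n|-1)/2\bigr\},
\]
and every joint eigenvalue has multiplicity two.
\end{proposition}

\begin{proof}
The first statement is a form of Klein's oscillation theorem \cite[Chapter~X]{in}. Put
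$q=4k^2u^3+2knu^2-3u/4$ and $E=h_1a_2-h_2$. Equation \eqref{sep} reads
\[
-(|\Phi|\varphi')'+\bigl(\pm q-h_1|u-a_2|\bigr)\varphi=\mp E\varphi,
\]
with the upper signs on $(a_1,a_2)$ and the lower signs on $(a_2,a_3)$. With the condition of
boundedness at the ends, these are Sturm--Liouville problems of Legendre type with compact
resolvent. Let $\Lambda_1(h_1)$ and $\Lambda_2(h_1)$ be the eigenvalues whose eigenfunctions have
$m_1$ and $m_2$ zeros. By the minimax principle they are continuous, strictly decreasing, and tend
to $-\infty$ as $h_1\to+\infty$. They tend to $+\infty$ as $h_1\to-\infty$, since otherwise
compactness would give a unit vector with $\int|u-a_2||\varphi|^2du=0$. So $\Lambda_1+\Lambda_2=0$
has exactly one root $h_1$, and it determines $h_2$. The two eigenfunctions are multiples of the
solution holomorphic at $a_2$. This solution is then holomorphic at $a_1$ and $a_3$ as well, so it
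is entire.

If $h\in Z$, then all $U_i\ne1$. By the proof of Proposition~\ref{isol}, $h$ is real and one
solution is principal at all three points. Hence $h$ is one of the points $h^{(m_1,m_2)}$.

Conversely, let $\varphi=x_+\varphi_++x_-\varphi_-$ be the entire solution at $h^{(m_1,m_2)}$. It
is single-valued, so \eqref{stokes} gives $x_+S_+=x_-S_-=0$. If the point is not in $Z$, then
$\varphi$ is proportional to one of $\varphi_\pm$. It is then the product of $e^{\pm2ku}$ and a
polynomial of degree $(\pm n-3)/2$. Thus $m_1+m_2\le d$, where $d=(|n|-3)/2$.

Now let $m_1+m_2\le d$ and $\kappa=k\operatorname{sign}n$. Following Stieltjes' method
\cite[Section~6.8]{sz}, maximize
\[
\prod_{j=1}^de^{4\kappa z_j}|\Phi(z_j)|\prod_{i<j}(z_i-z_j)^2
\]
over the configurations with $m_1$ points in $(a_1,a_2)$ and $m_2$ points in $(a_2,a_3)$. The
remaining points lie in $(-\infty,a_1)$ if $\kappa>0$ and in $(a_3,\infty)$ if $\kappa<0$. The
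function tends to zero at the boundary and at infinity, so it has an interior maximum. There
$P=\prod(u-z_j)$ divides $\Phi P''+(\Phi'+4\kappa\Phi)P'$, and the quotient is
$4\kappa d\,u^2$ plus a real polynomial of degree at most one. Since $4\kappa d+6\kappa=2kn$, the
function $\varphi=e^{2\kappa u}P$ solves \eqref{sep} for some real $h$, which must be
$h^{(m_1,m_2)}$. Along a large circle the second solution $\varphi\int du/(\Phi\varphi^2)$ changes
by
\[
\varphi\oint\frac{e^{-4\kappa u}\,du}{\Phi(u)P(u)^2}.
\]
The integral is $2\pi\ii$ times a divided difference of $e^{-4\kappa u}$ at real nodes, so it is
not zero by the mean value theorem. The monodromy at infinity is not scalar, and $h\notin Z$.

Finally, the rotations through $\pi$ about the coordinate axes commute with $H_{1,2}$. For odd $n$
all spins are half-integers, so the operators representing these rotations anticommute. Every
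joint eigenspace therefore has even dimension, and by Theorem~\ref{main} this dimension is two.
\end{proof}

So for each $j=|n|/2,|n|/2+1,\dots$ there are exactly $2j+1$ states with $m_1+m_2=j-1/2$, in
agreement with the decomposition of $\Hs$ according to spin.

\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{at} Ambrosino F., Teschner J., Analytic Langlands correspondence from separation of
variables, arXiv:2510.06991.

\bibitem{efk} Etingof P., Frenkel E., Kazhdan D., A general framework for the analytic Langlands
correspondence, arXiv:2311.03743.

\bibitem{fb} Fedorov Yu., Basak I., Separation of variables and explicit theta-function solution
of the classical Steklov--Lyapunov systems: a geometric and algebraic geometric background,
\emph{Regul. Chaotic Dyn.} \textbf{16} (2011), 374--395, arXiv:0912.1788.

\bibitem{fft} Feigin B., Frenkel E., Toledano Laredo V., Gaudin models with irregular
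singularities, \emph{Adv. Math.} \textbf{223} (2010), 873--948, arXiv:math/0612798.

\bibitem{fr} Frenkel E., Gaudin model and opers, arXiv:math/0407524.

\bibitem{gh} Griffiths P., Harris J., Principles of algebraic geometry, Wiley, New York, 1978.

\bibitem{in} Ince E.L., Ordinary differential equations, Dover, New York, 1956.

\bibitem{kot} K\"otter F., Die von Steklow und Liapunow entdeckten integrablen F\"alle der
Bewegung eines starren K\"orpers in einer Fl\"ussigkeit, \emph{Sitzungsber. K\"onigl. Preuss. Akad.
Wiss. Berlin} (1900), 79--87.

\bibitem{ma} Malgrange B., Sur les points singuliers des \'equations diff\'erentielles,
\emph{Enseign. Math.} \textbf{20} (1974), 147--176.

\bibitem{ol} Olver F.W.J., Asymptotics and special functions, Academic Press, New York, 1974.

\bibitem{rub} Rubanovsky V.N., Integrable cases in the problem of a heavy solid moving in a fluid,
\emph{Dokl. Akad. Nauk SSSR} \textbf{180} (1968), 556--559.

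\bibitem{st} Sklyanin E.K., Takebe T., Separation of variables in the elliptic Gaudin model,
\emph{Comm. Math. Phys.} \textbf{204} (1999), 17--38, arXiv:solv-int/9807008.

\bibitem{sk22} Skrypnyk T., The generalized Lipkin--Meshkov--Glick model and the modified
algebraic Bethe ansatz, \emph{SIGMA} \textbf{18} (2022), 074, arXiv:2210.04454.

\bibitem{sk23} Skrypnyk T., Elliptic Gaudin-type model in an external magnetic field and modified
algebraic Bethe ansatz, \emph{Nuclear Phys.~B} \textbf{988} (2023), 116102.

\bibitem{sz} Szeg\H{o} G., Orthogonal polynomials, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{ts04} Tsiganov A.V., On the Steklov--Lyapunov case of the rigid body motion,
\emph{Regul. Chaotic Dyn.} \textbf{9} (2004), 77--89, arXiv:nlin/0406017.

\bibitem{ts12} Tsiganov A.V., New variables of separation for the Steklov--Lyapunov system,
\emph{SIGMA} \textbf{8} (2012), 012.

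\end{thebibliography}

\end{document}
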